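# Space-time noncommutativity and kink scattering to all orders in the (1+1) Higgs model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the scattering of two sharp kinks in the (1+1) Higgs model with noncommuting time, a problem previously treated to first order in the coupling $\lambda$. For every sufficiently small $\lambda\theta$ we construct exact, global solutions which are bounded as operators and smooth on each side of the wavefronts. They connect the same asymptotic states as the commutative solutions. For kinks joining the two stable vacua we also find an obstruction: among symmetric solutions near the commutative one, finite wavefronts require incoming radiation. An exact solution without incoming radiation exists, but it has a logarithmic singularity on the fronts, with coefficient $2\lambda\theta/\pi$ at leading order.

## 1 Introduction

In ordinary field theory, data given at one instant determine the future. When time fails to commute with space this is lost, because the interaction involves the field at all times. The consequences for causality and unitarity have long been debated [2–4]. Even the existence of classical solutions is then a nontrivial question.

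Existence and scattering theorems are available when time remains commutative [5, 6]. For noncommuting time, Lechner and Verch [7] treated linear equations with a small, compactly supported kernel, and showed that the Cauchy problem can be ill-posed. Exact interacting solutions are known for integrable or linearizable equations, such as the deformed sine-Gordon and Burgers equations [8, 9]. None of these methods covers a collision in the $\phi^4$ model.

That collision was studied by Valtancoli [1]. He reduced the commutative scattering of two step-like kinks to an ordinary differential equation and found its final state numerically. In the noncommutative theory he computed the first order in $\lambda$, which grows logarithmically at infinity. He asked for a proof that a smooth solution exists to all orders. We know of no later solution of this problem.

We give such a proof for small $\epsilon=\lambda\theta$. No expansion in $\lambda$ or $\theta$ is made, and the solutions extend over all of space-time. The two step functions generate an algebra of $2\times2$ matrices on which the wave operator can be inverted exactly. The field equation then becomes the commutative one, smoothed by an explicit probability kernel.

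The same method shows that the logarithm of [1] has a physical meaning. It signals an incoming wave, which can be removed only by making the fronts singular.

Section 2 proves the commutative results that we need. Section 3 states and proves the main theorem.

## 2 Higgs model for a real scalar field

Put $u=(x-t)/2$, $v=(x+t)/2$ and $V(f)=f^4/4-f^2/2$. The field equation and the free kinks of [1] are

$$\partial_u\partial_v\phi=\lambda V'(\phi),\qquad \phi^{(0)}=-1-p\,(\Theta(v)-\Theta(u)),\qquad p=1,2. \tag{2.1}$$

Thus $\phi^{(0)}$ equals $p-1$ in the past quadrant, $-1-p$ in the future quadrant and $-1$ in the spacelike quadrants.

In each quadrant, a regular boost-invariant solution is a function of $y=-\lambda uv$ with

$$(yf')'=-V'(f),\qquad\text{that is,}\qquad f'=-\mathcal H V'(f),\quad \mathcal Hg(y)=\frac1y\int_0^y g. \tag{2.2}$$

For $y>0$ we also use $\tau=2\sqrt y$, with dots for $\tau$-derivatives. Then (2.2) reads $\ddot f+\dot f/\tau+V'(f)=0$, which is known in the study of bubble collisions as the trapping equation [10]. Its energy satisfies

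$$E=\tfrac12yf'^2+V(f),\qquad E'=-\tfrac12f'^2,\qquad (yE)'=V(f). \tag{2.3}$$

We first control the late oscillations, allowing a small force for later use.

**Lemma 1.** *Let $\ddot f+\dot f/\tau+V'(f)=e$, with $|e|\le\nu/\tau^2$ for $\tau\ge\tau_0\ge2$. Put $h=|f|-1$ and $j=[\tau(\dot h^2/2+h^2)]^{1/2}$.*

*(i) If $E(\tau_0)<-\nu^2$, then $f$ keeps its sign and $j$ has a finite limit. In particular $h=O(\tau^{-1/2})$.*

*(ii) If $\tau_0=2$ and $\nu$, $j(2)$ are small enough, then for all $\tau,\tau'\in[2,\infty]$*

$$j(\tau)\lesssim j(\tau')+\nu\min(\tau,\tau')^{-1/2}.$$

*Proof.* We have $\dot E\le-\dot f^2/2\tau+\nu^2/2\tau^3$. So $E$ stays negative, $f$ cannot vanish, $E$ has a limit $E_\infty<0$, and $\int\dot f^2d\tau/\tau<\infty$.

If $E_\infty>-1/4$, the motion on every late unit interval is close to an undamped periodic orbit of that energy. The integral would then diverge. Hence $h,\dot h\to0$.

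Define

$$J=\tau\left(\tfrac12\dot h^2+h^2+h^3+\tfrac14h^4\right)+\tfrac12h\dot h+\frac{h^2}{4\tau}.$$

Direct differentiation gives

$$\dot J=-\tfrac12h^3-\tfrac14h^4-\frac{h^2}{4\tau^2}\pm\left(\tau\dot h+\tfrac12h\right)e. \tag{2.4}$$

For $|h|\le1/2$ we have $J\asymp j^2$, and therefore

$$\left|\frac{d\sqrt J}{d\tau}\right|\lesssim\left(\frac{|h|}\tau+\frac1{\tau^3}\right)\sqrt J+\nu\tau^{-3/2}.$$

Since $h\to0$, Gronwall's inequality first gives $j=O(\tau^{1/4})$, so $h=O(\tau^{-1/4})$. The coefficient of $\sqrt J$ is then integrable. Thus $J$ converges, and $j^2$ has the same limit.

For (ii), the coefficient is $O(\tau^{-3/2})$ as long as $j$ is small. A continuity argument keeps $j$ small, and Gronwall's inequality in either time direction gives the claim. ∎

The next result proves the final states found numerically in [1]. The decimals in its proof are rounded values of the displayed elementary expressions.

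**Proposition 2.** *For the solution of (2.2) with $f(0)=2$, $E$ becomes negative while $f>0$. For $f(0)=3$, $E$ becomes negative while $f<0$. By Lemma 1 and the symmetry $f\to-f$, the final state is $-1$ for $p=1$ and $+1$ for $p=2$.*

*Proof.* We compare $f$ with a Padé approximant $F$, whose residual is $R=(yF')'+V'(F)$:

| $f(0)$ | interval | $1/t$ | $F$ | $R$ |
|---|---|---|---|---|
| 2 | $[0,\frac12]$ | $1+\frac{11}4y$ | $\frac{24t-2}{11}$ | $(1-t)^2\,\frac{234-2148t}{1331}$ |
| 3 | $[0,\frac14]$ | $1+\frac{13}2y$ | $\frac{48t-9}{13}$ | $(1-t)^2\,\frac{792+5136t}{2197}$ |

On these intervals $R$ has a fixed sign and $|R|$ increases with $y$. It is bounded by $0.17$ and $0.48$ respectively.

Put $d=f-F$ and $g=-(yd')'$. Then

$$d=-\int_0^y\mathcal Hg,\qquad g=R+kd,\qquad k=f^2+fF+F^2-1.$$

If $g$ lies between $0$ and $R$, then $d$ lies between $0$ and $-yR$. This gives $f,F>0.59$, so $k>0$. It also gives $k\le12/(1+3y)^2$ in the first case and $k\le27/(1+8y)^2$ in the second. Hence $0\le ky\le1$, and $R+kd$ again lies between $0$ and $R$. By Picard iteration, the true $g$ has this property.

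Write $w=-yf'$, so that $w'=V'(f)$ and $yE=w^2/2+yV(f)$.

*Case $f(0)=2$.* At $y=1/2$ we obtain $14/19\le f<0.83$ and $0<w\le192/361<0.532$. Hence $yE<0.043$.

While $E\ge0$ and $0<f<1$, $w$ cannot vanish. So $f$ and $w$ decrease, and $f\ge14/19-0.532\log2y$. This bound exceeds $0.52$ on $[\frac12,\frac34]$ and $0.36$ on $[\frac34,1]$. If $E$ stayed nonnegative up to $y=1$, (2.3) would give

$$E(1)<0.043+\tfrac14\big(V(0.52)+V(0.36)\big)<0.$$

So $E$ becomes negative while $f>0$.

*Case $f(0)=3$.* Integration gives $\int_0^{1/4}R\,dy<0.073$. Since $\mathcal HR$ increases, this also bounds $|d(1/4)|$. At $y=1/4$ we obtain

$$0.64<f\le5/7,\qquad 0.87<w<0.944,\qquad yE<0.41.$$

As $V'\ge-0.385$ on $[0,1]$, we have $w\ge0.87-0.385(y-\frac14)$ while $f>0$. Integration shows that $f$ crosses zero before $y=3/4$.

Suppose that $E\ge0$ for as long as $f$ then remains negative. Then $\dot f\ne0$ for $0<|f|<\sqrt2$. So $f$ passes $-1$ at a time $\tau_1$, passes it again at a time $\tau_2$, and rises towards $0$. The time $\tau_2$ is finite by Sturm comparison in (2.5) below. We use subscripts $1,2$ for values at these times.

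Between $y=1/4$ and $y_1$, $yE$ decreases. Hence $w^2\le0.82+y/2$, which gives $w\le0.91+y/3.6$ and $|f'|<4$. Since $0.91\log4.4+0.85/3.6<1.64$, we have $y_1>1.1$. Also

$$y_1E_1<0.41-\tfrac14\int_0^1|V|=0.41-\tfrac7{240}<0.381.$$

It follows that $\tau_1>2.09$, $E_1<0.35$ and $\tau_1E_1<0.73$.

Between $\tau_1$ and $\tau_2$ we therefore have $|f|<1.6$. The function $Z=\sqrt\tau\,h$ obeys

$$\ddot Z+\left(|f|(|f|+1)+\frac1{4\tau^2}\right)Z=0, \tag{2.5}$$

with coefficient between $2$ and $4.22$. So $\tau_2-\tau_1>1.52$. By (2.4), $J$ decreases on this interval, and $J=\tau(E+\frac14)$ at its ends. Thus $\tau_2>3.6$ and $\tau_2E_2<0.35$.

On the way back to zero, put $q=|f|$. Then $|\dot f|\ge\Pi(q)=q\sqrt{1-q^2/2}$ and $\tau\le\tau_2+T(q)$, where $T(q)=\int_q^1dq'/\Pi(q')$. We have

$$\int_0^1\Pi=\tfrac23(1-2^{-3/2})\in(0.43,0.431),\qquad \int_0^1\Pi T\le\int_0^1\frac{q^2\,dq}{2\Pi}=1-2^{-1/2}<0.293.$$

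The energy lost on the way back cannot exceed $E_2$. By Cauchy–Schwarz,

$$\tau_2E_2\ge\tau_2\int_0^1\frac{\Pi\,dq}{\tau_2+T}\ge\frac{0.43^2\,\tau_2}{0.431\tau_2+0.293}>0.36.$$

This contradicts $\tau_2E_2<0.35$. ∎

## 3 Noncommutative case

Let $[\hat u,\hat v]=i\theta$ on $L^2(\mathbb R,du)$, with $\theta>0$. As usual for noncommutative solitons [11], we regard the field $\phi$ as the Weyl symbol of an operator $\Phi$. The star product is then the operator product.

We take $\Phi$ bounded and self-adjoint. The equation $\partial_u\partial_v\phi=\lambda(\phi*\phi*\phi-\phi)$ becomes an identity of tempered distributions,

$$L\Phi=-\epsilon(\Phi^3-\Phi),\qquad L=-\theta\,\partial_u\partial_v,\qquad\epsilon=\lambda\theta. \tag{3.1}$$

**The ansatz.** Let $P$ be the parity operator, and set

$$S=-\frac{\hat u\hat v+\hat v\hat u}{2\theta},\qquad C=\Theta(\hat v)-\Theta(\hat u).$$

The operator $S$ generates boosts. At $S=s$ it has the two generalized eigenfunctions $|u|^{-1/2-is}$ and $\operatorname{sgn}(u)|u|^{-1/2-is}$. Their Fourier transforms give, in this basis,

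$$P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \operatorname{sgn}\hat u=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \operatorname{sgn}\hat v=\begin{pmatrix}0&\bar\omega\\\omega&0\end{pmatrix},$$

where $\omega=-\tanh\pi s+i\operatorname{sech}\pi s$. This is a known instance of the theory of two projections [12, 13]. It implies

$$C^2=n(S),\qquad n(s)=\frac1{1+e^{-2\pi s}},\qquad CP=-PC.$$

Call $\Phi$ *symmetric* if it is boost invariant and even under $x\to-x$, as $\phi^{(0)}$ is. The matrices $1$, $C$, $P$ and $\Theta(\hat u)+\Theta(\hat v)-1$ form a basis, and only the last is odd. So the general symmetric field is

$$\Phi=a(S)+b(S)C+c(S)P, \tag{3.2}$$

with real $a,b,c$. Its eigenvalues at $S=s$ are $a\pm\sqrt{nb^2+c^2}$. The nonlinearity $\Phi^3-\Phi$ has the same form, with coefficients

$$N_a=a\big(a^2+3nb^2+3c^2-1\big),\qquad N_b=\Omega b,\qquad N_c=\Omega c,\qquad \Omega=3a^2+nb^2+c^2-1.$$

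We also regard $a,b,c$ as functions of $y=\epsilon s$. The future and past profiles are $f_\pm=a\pm b$ for $y>0$. The spacelike profile is $a$ for $y<0$.

When $f_-\to1$, the *amplitude of the incoming radiation* is $\mathcal A=j(\infty)$, computed for $f_-$ as in Lemma 1. It measures the $\tau^{-1/2}$ oscillation about the initial vacuum.

We say that $\Phi$ *connects $\phi_{\rm in}$ to $\phi_{\rm out}$* if its translates by $(u_0,v_0)$ converge strongly, as $|u_0|,|v_0|\to\infty$, to $\phi_{\rm in}$ in the past quadrant, to $\phi_{\rm out}$ in the future quadrant and to $-1$ in the spacelike quadrants. Write $\epsilon_*=\epsilon|\log\epsilon|$.

**Theorem.** *There are $\epsilon_0,\eta,c_0>0$ such that the following hold for $0<\epsilon<\epsilon_0$.*

*(a) For $p=1$ and $p=2$, equation (3.1) has a symmetric solution with $\|\Phi\|<4$ and*

$$\phi=\tilde a(uv)+(\Theta(v)-\Theta(u))\,\tilde b(uv). \tag{3.3}$$

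*Here $\tilde a,\tilde b$ are entire functions, with $\tilde a(0)=-1+O(\epsilon_*)$ and $\tilde b(0)=-p+O(\epsilon_*)$. The solution connects $0$ to $-1$ for $p=1$, and $1$ to $1$ for $p=2$.*

*(b) Every symmetric solution with $\|\Phi\|\le4$, locally bounded $\phi$, and $|a(0)+1|,|b(0)+2|\le\eta/2$ has $\mathcal A\ge c_0\epsilon$.*

*(c) For $p=2$ there is a symmetric solution with $\|\Phi\|<4$ which connects $1$ to $1$ and has $\mathcal A=0$. Its symbol is a function of the form (3.3), plus a continuous function, plus*

$$\gamma_*\log|uv|,\qquad \gamma_*=\frac{2\lambda\theta}{\pi}+O(\epsilon_*^2).$$

*In (a) and (c) the profiles differ from the commutative ones by $O(\epsilon_*)$ on bounded intervals of $y$, and $f_+-\phi_{\rm out}=O(\tau^{-1/2})$.*

Below, implicit constants do not depend on $\epsilon$ or on the parameters of the solution. We first take $\eta$ small and then $\epsilon$ small.

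**Symbols.** Put $z=-uv/\theta$ and $W_k=e^{ikS}$. The operator $W_k$ is a dilation, with kernel $e^{-k/2}\delta(u'-e^{-k}u)$. Its symbol and that of $PW_k$ are

$$W_k\mapsto\frac{e^{2iz\tanh(k/2)}}{\cosh(k/2)},\qquad PW_k\mapsto\frac{e^{2iz\coth(k/2)}}{|\sinh(k/2)|}\quad(k\neq0). \tag{3.4}$$

On the support of the kernel of $W_k$, the points $u$ and $(u+u')/2$ have the same sign. So multiplying $W_k$ by $\Theta(\hat u)$ multiplies its symbol by $\Theta(u)$. The same holds for $v$, by Fourier transformation.

By Fourier superposition, $g(S)$ has the symbol $\int\mathcal K(z,s)g(s)\,ds$, where

$$\mathcal K(z,s)=\frac1{2\pi}\int\frac{e^{2iz\tanh(k/2)-iks}}{\cosh(k/2)}\,dk,\qquad \mathcal K(0,s)=\sigma(s):=\operatorname{sech}\pi s.$$

Shifting the contour to $\operatorname{Im}k=\pm2$ shows that $\mathcal K$ is entire in $z$ and is $O(e^{-2|s|})$, locally uniformly in $z$. Hence, if $a$ is bounded and $|b|\lesssim\max(1,e^{-s})$, the operator $a(S)+b(S)C$ has a symbol of the form (3.3). Moreover $\tilde a(0)=\int\sigma a\,ds$ and $\tilde b(0)=\int\sigma b\,ds$.

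Next let

$$\ell(s)=\int_0^\infty\frac{1-\cos qs}{2\sinh(q/2)}\,dq,\qquad \Lambda=\ell(S)-\frac\pi2\sigma(S)P.$$

Up to a constant, $\ell$ is the real part of the digamma function at $\frac12+is$. So $\ell=\log|s|+\text{const}+O(s^{-2})$, and this expansion can be differentiated. By (3.4), the symbol of $\Lambda$ is, up to constants,

$$\int_0^2\frac{1-\cos zq}{q}\,dq-\int_2^\infty\frac{\cos zq}{q}\,dq=\log|z|+\text{const}.$$

This is the conductor operator of [14].

If $|c|\lesssim e^{-|s|}$, write $c=(\int c\,ds)\,\sigma+c_1$. The Fourier transform of $c_1$ vanishes at $k=0$, so (3.4) gives $c_1(S)P$ a continuous symbol. Therefore

$$c(S)P\mapsto\gamma_*\log|z|+\text{continuous},\qquad\gamma_*=-\frac2\pi\int c\,ds. \tag{3.5}$$

**Inverting the wave operator.** The function $\rho=n'=\frac\pi2\operatorname{sech}^2\pi s$ is an even probability density. The Fourier transforms of $\rho$ and $\sigma$ are $(k/2)/\sinh(k/2)$ and $\operatorname{sech}(k/2)$. From now on $*$ denotes convolution. Define

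$$\mathcal Gg(s)=\int_0^s\rho*\mathcal H(\rho*g),\qquad \mathcal Tg=\frac14\,\sigma*\operatorname{pv}\frac{\sigma*g}{s}.$$

The operator $\mathcal T$ is bounded in the sup norm, and also in the norm $\sup e^{|s|}|g|$. Indeed $\sigma*g$ and its derivative obey the same bound as $g$, which controls the principal value.

**Proposition 3.** *A bounded field (3.2) solves (3.1) if and only if, for some real $\alpha,\beta,\gamma$,*

$$a=\alpha+D-\epsilon\,\mathcal GN_a,\qquad b=\beta-\epsilon\,\mathcal GN_b,\qquad c=-\frac\pi2\gamma\sigma-\epsilon\,\mathcal TN_c, \tag{3.6}$$

*where $D=\gamma\,\ell(s)-\frac{\pi\epsilon}4(\sigma*N_c)(0)\tanh\pi s$.*

*Proof.* On functions of $z$ we have $L=\partial_zz\partial_z$. This remains true with a factor $\Theta(u)$ or $\Theta(v)$, because $u\delta(u)=0$. Differentiating (3.4) gives

$$LW_k=4i\sinh\tfrac k2\;\partial_k\big(\sinh\tfrac k2\,W_k\big),\qquad L(PW_k)=-4i\cosh\tfrac k2\;\partial_k\big(\cosh\tfrac k2\,PW_k\big).$$

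The second identity extends to $k=0$ by continuity. Define

$$A_k=\int_0^k\frac{W_q-1}{4i\sinh(q/2)}\,dq,\qquad B_k^\pm=\int_k^{\pm\infty}\frac{PW_q}{4i\cosh(q/2)}\,dq.$$

Using (3.4) for the limits $k\to\pm\infty$, we find

$$LA_k=\sinh\tfrac k2\,W_k,\qquad LA_{\pm\infty}=\pm e^{\pm2iz},\qquad LB_k^\pm=\cosh\tfrac k2\,PW_k-e^{\pm2iz}.$$

For $g=e^{iks}$ we have $\mathcal Hg=k^{-1}\int_0^ke^{iqs}dq$ and $\operatorname{pv}(g/s)=\frac1{2i}\int\operatorname{sgn}(q-k)e^{iqs}dq$. It follows that

$$(\mathcal Gg)(S)=\frac{A_k}{\sinh(k/2)},\qquad (\mathcal Tg)(S)P=\frac{B_k^++B_k^-}{2\cosh(k/2)}.$$

Also $A_{+\infty}-A_{-\infty}=\frac\pi2\tanh\pi S$. Combining these formulas,

$$\begin{aligned}&L[(\mathcal Gg)(S)]=g(S),\qquad L[(\mathcal Gg)(S)C]=g(S)C,\\&L\Big[(\mathcal Tg)(S)P+\tfrac\pi4(\sigma*g)(0)\tanh\pi S\Big]=g(S)P.\end{aligned} \tag{3.7}$$

Superposition extends (3.7) to Schwartz functions $g$. Dominated approximation then extends it to bounded $g$, and extends the second identity to $|g|\lesssim1+e^{-\pi s}$. Indeed $\sqrt n\le\min(1,e^{\pi s})$, so all operators involved are dominated by a multiple of $1+|S|$. Their matrix elements between Schwartz vectors therefore converge.

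It remains to solve $L\phi=0$. Any solution is $F_1(u)+F_2(v)$, and boost invariance forces $uF_1'=vF_2'=\text{const}$. So the symmetric solutions are spanned by $1$, $C$ and $\Lambda$. Adding $\alpha+\beta C+\gamma\Lambda$ to the particular solution from (3.7) gives (3.6). ∎

In the variable $y$ we have $\epsilon\mathcal Gg=\int_0^y\mathcal Mg$, where

$$\mathcal Mg(y)=\rho_\epsilon*\mathcal H(\rho_\epsilon*g)=\mathbb E\,g(Uy+\epsilon UX_1+\epsilon X_2). \tag{3.8}$$

Here $\rho_\epsilon(y)=\rho(y/\epsilon)/\epsilon$. The variables $X_1,X_2,U$ are independent, the $X_i$ have density $\rho$, and $U$ is uniform on $[0,1]$. At $\epsilon=0$, $\mathcal M$ reduces to the operator $\mathcal H$ of (2.2). All nonlocality in time is now carried by tails of size $e^{-2\pi|y|/\epsilon}$.

**Solutions with given data.** We use the parameters

$$\zeta=\alpha+1,\qquad\xi=\alpha-\beta-(p-1),\qquad |\zeta|,|\xi|\le\eta,\qquad|\gamma|\le\epsilon. \tag{3.9}$$

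The function $b$ grows as $y\to-\infty$, although $\sqrt n\,b$ will decay. To allow for this, put $m(y)=\max(1,e^{-\mu y})$. For small $\epsilon$ we have $nm^2\le\min(1,e^{s})$.

Fix a smooth bounded function $\chi$, with bounded derivatives, equal to the identity on $[-6,6]$. In $N_a,N_b,N_c$ we temporarily replace $a$ by $\chi(a)$ and $b$ by $m\chi(b/m)$. Consider continuous triples with $|c|\le4\epsilon e^{-|s|}$ and with finite norm

$$\sup e^{-\kappa|y|}\big(|a|+|b|/m\big)+\sup|c|.$$

The functions $N_a$ and $N_b/m$ are bounded and Lipschitz in $(a,b/m,c)$, with constants independent of $\mu$ and $\kappa$. By (3.8), $\mathcal M$ has norm at most $2$ for the weights $m$, $e^{\kappa|y|}$ and $me^{\kappa|y|}$ when $\epsilon$ is small. Integration from $0$ gains a factor $1/\kappa$ in the last two weights.

The terms containing $N_c$ have Lipschitz constant $O(\epsilon)$, since the decay of $c$ absorbs $e^{\kappa|y|}$. The bound on $c$ is preserved because $\epsilon\mathcal TN_c=O(\epsilon^2e^{-|s|})$.

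For large fixed $\kappa$, the right side of (3.6) is therefore a contraction. Its unique fixed point depends continuously on $(\zeta,\xi,\gamma)$, and has $c=0$ when $\gamma=0$.

For $y\le0$ we have $|b-\beta|\le\text{const}\cdot m/\mu$, with a constant independent of $\mu$. We fix $\mu$ so large that $|b|\le6m$ there. The cutoff on $b$ is then inactive for $y\le0$.

**Recovering a local equation.** We treat the three profiles together. Let $(f,g)$ be $(f_\pm,N_a\pm N_b)$ on the half-line $y\ge0$, or $(a,N_a)$ on the half-line $y\le0$. Then $f'=D'-\mathcal Mg$.

Let $r$ be the coordinate $\pm y$ which is positive on the half-line in question. On that half-line put $G=V'(\chi(a)\pm\chi(b))$ or $G=V'(\chi(a))$ respectively, and continue $G$ as a constant for $r<0$.

The properties of $\ell$ give

$$|D'|\lesssim\frac{\epsilon}{\epsilon+|y|},\qquad yD'=\gamma+O\!\left(\frac{\epsilon}{1+s^2}\right). \tag{3.10}$$

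For $|y|\ge1/2$ they also give $|D''|\lesssim\epsilon/y^2$ and $|(yD')'|\lesssim\epsilon^3/|y|^3$. In particular $f'$ is bounded on its half-line, so $G$ is bounded and Lipschitz. The explicit form of $N_a,N_b$ gives

$$|g-G|\lesssim e^{-r/\epsilon}\qquad\text{for all real }r. \tag{3.11}$$

**Lemma 4.** *(i) The profile $f$ differs by $O(\epsilon_*)$ from the solution of (2.2) with the same $f(0)$. This holds on any fixed interval on which that solution stays below $5$ in modulus. For $r\ge1$ it also holds for $f'$.*

*(ii) For $r\ge1$,*

$$(yf')'=-G+e,\qquad |e|\lesssim\epsilon^2\Big(\frac1r+\sum f'^2\Big),$$

*where the sum runs over the profiles on the same half-line.*

*Proof.* By (3.8) and (3.11), $|\mathcal M(g-G)|\lesssim\int_0^1e^{-Ur/\epsilon}dU\lesssim\epsilon/(\epsilon+r)$. Also $|\mathcal MG-\mathcal HG|\lesssim\epsilon$. Hence

$$f'=-\mathcal HG+O\big(\epsilon+\epsilon/(\epsilon+r)\big).$$

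Integration and Gronwall's inequality give (i). For $y\ge0$ we apply this to $f_+$ and $f_-$ jointly.

For (ii), let $Q=\mathcal H(\rho_\epsilon*g)$, so that $(yQ)'=\rho_\epsilon*g$ and $f'=D'-\rho_\epsilon*Q$. For $r\ge1/4$, the functions $\rho_\epsilon*g$ and $(\rho_\epsilon*g)'$ are bounded by (3.11). Hence $|Q'|+|Q''|\lesssim1/r$ there. Everywhere, $|Q'|\lesssim m/\epsilon$.

In the averages below, shifts larger than $r/4$ contribute terms exponentially small in $r/\epsilon$. We first obtain $|f''|\lesssim1/r$ for $r\ge1/2$. Next,

$$(y\,\rho_\epsilon*Q)'=\rho_\epsilon*\rho_\epsilon*g+\epsilon\,\mathbb E\big[X_1Q'(y-\epsilon X_1)\big].$$

Since $\rho$ is even, the last term is $O(\epsilon^2/r)$. In the first term we may replace $g$ by $G$, using (3.11).

Now expand $G$ to second order about $y$. The linear term averages to zero, and $|G''|\lesssim1/r+\sum f'^2$. The bound on $f''$ allows us to evaluate $f'^2$ at $y$ itself. This proves (ii). ∎

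We can now remove the cutoff for $y\ge0$. Let $E_\pm$ be the energies of $f_\pm$. By Lemma 4(i), $|f_\pm|<3.5$ on $[0,1]$, and $E_++E_-<17$ at $y=1$, since $V(3)=15.75$. While $|f_\pm|<3.5$, Lemma 4(ii) gives

$$(E_++E_-)'=\sum\big(-\tfrac12f'^2+f'e\big)\le O(\epsilon^4/y^2).$$

Since $V(3.5)>31$, the bound $|f_\pm|<3.5$ holds for all $y\ge0$. So the cutoff is inactive there, and $f_\pm'^2\lesssim1/y$. Consequently

$$\ddot f_\pm+\dot f_\pm/\tau+V'(f_\pm)=O(\epsilon^2/\tau^2)\qquad(\tau\ge2). \tag{3.12}$$

The initial value $f_+(0)$ is within $3\eta$ of $-1-p$. By Proposition 2 and Lemma 4(i), at some fixed time $E_+$ is below a fixed negative number and $f_+$ is in the same well as the commutative solution. Lemma 1 then gives

$$f_+=\phi_{\rm out}+O(\tau^{-1/2})$$

throughout the range (3.9). For $p=2$, Lemma 1(ii) applies to $f_-$ with $\nu=O(\epsilon^2)$, and $f_-\to1$.

**The incoming wave.** Take $p=2$ and $h=f_--1$. Let $\psi=J_0(2\sqrt{2y})$, the regular solution of $(y\psi')'=-2\psi$. At $y=1$ define

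$$\mathcal P=\psi h+\psi'h',\qquad\mathcal W=\psi h'-\psi'h.$$

These are linear coordinates for $(h(1),h'(1))$, so $j(2)\asymp|\mathcal P|+|\mathcal W|$.

**Lemma 5.** *With $c_1=\psi(1)^2+\psi'(1)^2>0$,*

$$\mathcal P=c_1\xi+O(\xi^2+\epsilon_*),\qquad\mathcal W=\gamma-\frac{2\epsilon}\pi+O\big(\epsilon|\zeta|+\xi^2+\epsilon_*^2\big).$$

*Proof.* Lemma 4(i) gives $h=\xi\psi+O(\xi^2+\epsilon_*)$ on $[0,1]$, and the same estimate for $h'(1)$. This proves the first formula.

With $g=N_a-N_b$ and $Q$ as above,

$$-\big(y\psi Q+y\psi'h\big)'=\psi\,(2h-\rho_\epsilon*g)+y\psi'(\rho_\epsilon*Q-Q)-y\psi'D'.$$

Integrate over $[0,1]$. By (3.10), $-Q(1)=h'(1)-\gamma+O(\epsilon^2)$ and $\int_0^1y\psi'D'=\gamma(\psi(1)-1)+O(\epsilon^2)$. Thus

$$\mathcal W=\gamma+\int_0^1\psi\,(2h-\rho_\epsilon*g)+\int_0^1y\psi'(\rho_\epsilon*Q-Q)+O(\epsilon^2).$$

Smoothing a function $k$ by the even kernel $\rho_\epsilon$ changes $\int_0^1\varphi k$ by $O(\epsilon^2)$, provided that $t\mapsto\int_0^1\varphi(y)k(y+t)\,dy$ has a Lipschitz derivative near $t=0$. Integration by parts verifies this condition in two cases:

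- For $(\varphi,k)=(y\psi',Q)$, because $\varphi(0)=0$, $Q$ is locally bounded and $Q'$ is bounded near $1$.
- For $(\varphi,k)=(\psi,V'(f_-))$, because $f_-$ is uniformly Lipschitz on $[-\frac12,\frac32]$.

The first case shows that the second integral is $O(\epsilon^2)$. On $[-\frac12,\frac32]$ the cutoff is inactive, and

$$g=V'(f_-)+(1-n)\Gamma+c^2(3a-b),\qquad\Gamma=b^2(b-3a).$$

The first term contributes $-\int_0^1\psi(3h^2+h^3)+O(\epsilon^2)=O(\xi^2+\epsilon_*^2)$ to $\mathcal W$. The last term contributes $O(\epsilon^3)$.

Since $\Gamma$ is locally Lipschitz and $n'=2\pi n(1-n)$, the middle term contributes

$$-\epsilon\,\Gamma(0)\int n(1-n)\,ds+O(\epsilon^2)=-\frac{\epsilon\,\Gamma(0)}{2\pi}+O(\epsilon^2).$$

Finally $\Gamma(0)=4+O(|\zeta|+|\xi|)$. ∎

The coefficient $-2\epsilon/\pi$ agrees with that of the logarithm in the past quadrant of the first-order solution of [1].

**Fixing the unstable directions.** The spacelike profile must tend to $-1$. For $p=1$, the past profile must also tend to the unstable value $0$. Let $h=a+1$ or $h=f_-$ in these two cases, with primes now denoting $d/dr$. For $r\ge1$ and $|h|\le1/4$, Lemma 4 and (3.12) give

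$$(rh')'=kh+e,\qquad\tfrac12\le k\le3,\qquad|e|\lesssim\epsilon^2(1/r+h'^2). \tag{3.13}$$

So there is a constant $M$ such that every critical point with $M\epsilon^2/r<|h|\le1/4$ is a strict minimum of $|h|$.

Let $r_*\le\infty$ be the first $r\ge1$ at which $|h|=1/4$. For $Y\ge1$ put

$$H_Y=h(\min(Y,r_*)).$$

The crossing at $r_*$ is transversal, by the property just stated. Hence $H_Y$ is continuous in $Y$ and in the parameters.

Restrict to $|\zeta|,|\xi|\le\delta=M_1\epsilon_*$, with $M_1$ a large fixed constant. On the faces $h(0)=\pm\delta$, the commutative solution has $\pm h(1)\ge\delta$ and $\pm h'(1)\ge\delta/2$. By Lemma 4(i), the true solution has $\pm h(1)\ge\delta/2$ and $\pm h'(1)>0$. Then $|h|$ increases up to $r_*$, so

$$\pm H_Y>0\quad\text{when }h(0)=\pm\delta. \tag{3.14}$$

Suppose that $H_Y=0$ for a sequence $Y\to\infty$ and a corresponding sequence of parameters. The absence of large local maxima gives $|h|\lesssim\delta$ on $[1,Y]$. Passing to a convergent subsequence of parameters, we obtain a solution with $|h|\lesssim\delta$ on the whole half-line.

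This solution tends to zero. Otherwise $|h|$ would eventually be monotone with a positive limit, because its local maxima are $O(\epsilon^2/r)$. Then $\int h'^2<\infty$, and integrating (3.13) would give $|h'|\gtrsim1$ at large $r$. This contradicts boundedness.

In particular, the cutoff on $a$ is inactive for $y\le0$. The limit therefore solves the original system (3.6).

**Proof of (a).** Take $\gamma=0$, so that $c=0$.

For $p=2$, set $\xi=0$. By (3.14) and the intermediate value theorem, the spacelike $H_Y$ vanishes for some $\zeta$. For $p=1$, the Poincaré–Miranda theorem gives a pair $(\zeta,\xi)$ at which both functions $H_Y$ vanish. In both cases, let $Y\to\infty$ as above.

The eigenvalues of $\Phi$ are less than $3.5+O(\epsilon)$ in modulus for $y\ge0$. For $y<0$ we have $|b-\beta|\lesssim|y|m$, so they are at most $1+p+O(\delta)$ in modulus. Thus $\|\Phi\|<4$, and Proposition 3 shows that $\Phi$ solves (3.1).

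Since $|b|\le6m$, the symbol has the form (3.3). Its values at the fronts are $\tilde a(0)=\alpha+O(\epsilon)$ and $\tilde b(0)=\beta+O(\epsilon)$.

Finally, $\Phi=F(C)$, where

$$F\big(\pm\sqrt{n(s)}\big)=a(s)\pm\sqrt{n(s)}\,b(s).$$

The function $F$ extends continuously to $[-1,1]$, with $F(0)=-1$ and $F(\pm1)=f_\pm(\infty)$. The translates $\Theta(\hat v+v_0)-\Theta(\hat u+u_0)$ of $C$ converge strongly to $1$, $-1$ or $0$ in the future, past or spacelike quadrants. Continuous functional calculus preserves strong convergence, which gives the stated limits.

**Proof of (b).** By Proposition 3, the solution satisfies (3.6), with $|\Omega|\le48$. Regard the equations for $b$ and $c$ as linear equations with this given $\Omega$.

The equation for $b$ is a contraction both for the weight $e^{\pi|s|}$ and, for large $\mu$, for the weight $e^{\mu|y|}$. Since $\sqrt n|b|\le4$, the function $b$ belongs to the first space. By uniqueness it belongs to the second, with $|b|\le6e^{\mu|y|}$. For $y\ge0$ we also have $|b|\le4\sqrt2<6$.

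The Neumann series for $c$ gives $c=-\frac\pi2\gamma\sigma+O(\epsilon|\gamma|e^{-|s|})$. So $\gamma_*=\gamma(1+O(\epsilon))$ in (3.5). Local boundedness of $\phi$ forces $\gamma=0$, and hence $c=0$. The solution is therefore the fixed point constructed above.

Now apply Lemma 5. If $|\xi|\ge\delta$, then $|\mathcal P|\gtrsim\delta$. If $|\xi|<\delta$, then $|\mathcal W|\ge\epsilon/2$. In either case $j(2)\gtrsim\epsilon$. Lemma 1(ii) gives $j(2)\lesssim\mathcal A+\epsilon^2$, so $\mathcal A\ge c_0\epsilon$.

**Proof of (c).** On the box $|\zeta|,|\xi|\le\delta$, $|\gamma|\le\epsilon$, consider the map

$$\Psi_Y=\big(H_Y,\ f_-(Y)-1,\ f_-'(Y)\big),$$

where $H_Y$ refers to the spacelike profile.

By (3.14) and Lemma 5, the functions $H_1$, $\mathcal P$ and $\mathcal W$ have opposite signs on the opposite $\zeta$-, $\xi$- and $\gamma$-faces respectively. For $\mathcal W$ we use $2/\pi<1$. So $\Psi_1$ has Brouwer degree $\pm1$.

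No $\Psi_Y$ vanishes on the boundary of the box. On the $\zeta$-faces this is (3.14). On the other faces $j(2)\gtrsim\epsilon$, so Lemma 1(ii) prevents $j$ from vanishing at any later time. By homotopy in $Y$, every $\Psi_Y$ has a zero.

At such a zero, Lemma 1(ii) gives $j(\tau)\lesssim\epsilon^2\tau^{-1/2}$ for $2\le\tau\le2\sqrt Y$. Letting $Y\to\infty$, we obtain a solution with $a(-\infty)=-1$, $\mathcal A=0$ and $\mathcal W=O(\epsilon^2)$. Lemma 5 then gives $\gamma=2\epsilon/\pi+O(\epsilon_*^2)$. Formula (3.5) gives the symbol, with $\gamma_*=\gamma+O(\epsilon^2)$.

The norm bound and the limits follow as in (a). The extra term $c(S)P$ has norm $O(\epsilon)$. Its translates tend strongly to zero, because $c(S)$ is a continuous function of $C$ which vanishes at $0$ and $\pm1$.

The last sentence of the theorem follows from Lemma 4(i), Lemma 1 and (3.12). ∎

## 4 Conclusions

For small $\lambda\theta$, the smooth all-order solution sought in [1] exists for both kinds of kink. It is a continuous function, in the star-product sense, of the free configuration $\phi^{(0)}$. The fronts remain exact discontinuities, and noncommutativity deforms only the entire functions on their two sides. The growth at infinity seen at first order is absent from the exact operator solution.

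For kinks joining the stable vacua, the commutative solution has finite fronts and no incoming radiation. At $\theta\neq0$, a nearby symmetric solution can have either property, but not both. The conflict is measured by the integral $\int n(1-n)\,ds=1/2\pi$, which is nonzero because the two step functions do not commute.

The results have limits. We have not computed $\epsilon_0$, and existence for large $\lambda\theta$ remains open, although the reduction (3.6) holds for all couplings. The limits at infinity are proved in the strong operator sense, not pointwise for the symbol. The obstruction is proved only for symmetric solutions with data near the commutative ones. It would be interesting to know whether it persists for kinks of finite width.
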